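\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\hat\sigma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{A well-posed momentum transport model for numerical relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merger simulations represent unresolved turbulence either by a relativistic
Navier-Stokes system, which needs extra evolved fields, or by a turbulent mean
stress, which is simpler but depends on the slicing. We construct a mean stress
model that keeps the five variables and the primitive recovery of ideal
hydrodynamics and whose slicing dependence is provably of second order in the
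viscosity. At leading order it is the density frame of relativistic
hydrodynamics. We show that this frame, for a fluid with baryons and only shear
viscosity, has a non-diagonalizable characteristic matrix, and we add a flux
quadratic in the stress to control the defect. For smooth periodic data away from
vacuum, we prove that the resulting system coupled to Einstein's equations is
locally well posed, uniformly as the viscosity goes to zero, and that it agrees
with the covariant Navier-Stokes equations up to second-order errors. It
preserves the Einstein constraints, obeys the second law exactly, and heats only
where the flow is not a shear-free perfect fluid flow. On a fixed spacetime,
uniformly rotating, stably stratified equilibria are linearly stable for every
azimuthal number. We also derive the threshold above which the original mean
stress model makes sound waves unstable.
\end{abstract}

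\maketitle

\section{Introduction}

The remnant of a neutron star merger evolves for thousands of rotation periods
under stresses that originate at scales few simulations can resolve. Long
evolutions therefore rely on an effective viscosity~\cite{RadiceHawke}. Its
strength is uncertain and must be calibrated. It is less obvious that the form of
the equations should matter once the strength is fixed, but it does.

Two forms are in common use. One is the relativistic Navier-Stokes (NS) system,
with the stress promoted to an evolved field~\cite{IS,Shibata} to remove the
instability of the first-order theory~\cite{HL85}. The other is the turbulent
mean stress (TMS) of Radice~\cite{Radice17,Radice20}, which is computed from
spatial velocity gradients and remains a basis for calibration against resolved
simulations~\cite{BHR}. Duez {\it et al}~\cite{Duez} compared the two. They
observed a nonaxisymmetric instability of rotating stars evolved with TMS and
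removed it by adding a viscous energy flux. Even after this correction, TMS left
some differential rotation in their star, and it ejected more than twice as much
mass from their disk as NS did.

There has since been much progress on the covariant side. Filtering can be defined
without a slicing~\cite{Celora}, and causal theories of both the
Bemfica-Disconzi-Noronha-Kovtun and Israel-Stewart types are known to be strongly
hyperbolic when coupled to gravity~\cite{BDN,Kovtun,Cordeiro}. All causal
theories of these types evolve more data than a perfect fluid does.

The work closest to ours concerns the ``density frame,'' in which the fluid state
is defined by the conserved densities on a slice. It came out of the study of
fluids without boost symmetry~\cite{Novak,deBoer}. Armas and
Jain~\cite{ArmasJain} worked it out for relativistic fluids with a conserved
charge. Bhambure, Singh, and Teaney~\cite{BST} gave a compact derivation for a
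fluid without charge, with an entropy law and a 3+1 form on a prescribed metric.
That version has been evolved successfully for heavy-ion
collisions~\cite{Bhambure,PST}. Its approximate slicing independence has been
argued from the gradient expansion and tested numerically~\cite{PST}. We know of
no existence theorem for it, no coupling to a dynamical metric, and no bound on
the difference between solutions obtained in different slicings.

In this paper, we supply these for the case needed in merger simulations, a fluid
with conserved baryons and an effective shear viscosity. The leading part of our
closure is the density frame for this case, and we claim no novelty for it. The
difficulty is that baryons spoil its mathematical structure. The viscous terms
leave two modes undamped, and these can merge into a Jordan block at arbitrarily
small stress. Ordinary heat conduction would change the model at first order and
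would act in a uniformly rotating star that is not in thermal equilibrium. We add
instead a conduction term proportional to the square of the stress.

We find that this term is strong enough to give a well-posed Einstein-fluid
system, with an existence time that does not shrink as the viscosity goes to zero.
It is also weak enough to leave the shear-free equilibria, their linear
perturbations, and the first-order agreement with NS untouched. From the uniform
estimates we prove that solutions computed in different slicings differ only at
second order in the viscosity, whereas both existing TMS models differ from NS at
first order. All of our results are analytic; we report no simulations.

The paper is organized as follows. In section~\ref{sec:model}, we construct the
model and study its heating and characteristics. In section~\ref{sec:TMS}, we
analyze the earlier TMS models. Section~\ref{sec:ivp} contains the main results,
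on well-posedness and covariance. In section~\ref{sec:star}, we treat uniformly
rotating stars. Section~\ref{sec:conclusion} discusses what remains open.

\section{The Transport Equations}
\label{sec:model}

\subsection{Metric and Fluid Variables}

We set $G=c=1$. The slices have lapse $\alpha$, shift $\beta^i$, unit normal
$n^\mu$, metric $\gamma_{ij}$, covariant derivative $D_i$, and extrinsic curvature
$K_{ij}=-\nabla_in_j$. The fluid has 4-velocity $u^\mu=W(n^\mu+v^\mu)$, so that
$u_i=Wv_i$. Its rest density is $\rho$, its energy density $e$, its pressure $P$,
its temperature $T$, and its specific entropy $s$. We write $w=\rho h=e+P$, with
$dh=T\,ds+dP/\rho$, and $T_{\rm id}^{\mu\nu}=wu^\mu u^\nu+Pg^{\mu\nu}$. A
subscript $s$ on $T$, $\rho$, or $w$ denotes a derivative at fixed $P$. We assume
a smooth equation of state with
\beq
\rho,\ h,\ T>0,\qquad T_s>0,\qquad 0<c_s^2\equiv(\partial P/\partial e)_s\le1 .
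\label{eq:eos}
\eeq

For the analysis we use the entropy variables~\cite{Ruggeri}
\beq
V=(\phi,b_\nu),\qquad \phi=\frac hT-s,\qquad b_\nu=\frac{u_\nu}{T},
\qquad\text{for which}\qquad
\frac Th\,d\phi=\frac{dP}{w}-\frac{dT}{T}.
\label{eq:V}
\eeq
The states we call admissible form an open set on which Eq.~\eqref{eq:eos} holds,
$V$ labels the state, and primitive recovery is single valued. The pair
$(\rho u^\mu,T_{\rm id}^{\mu\nu})$ is the gradient of $Pb^\mu$ with respect to
$V$. Its Jacobian $A^\mu$ is therefore symmetric. Using
$\delta e=h\,\delta\rho+\rho T\delta s$ and the Maxwell relation
$(\partial T/\partial P)_s=-\rho_s/\rho^2$, one finds
\beq
T\,\delta V\!\cdot\! A^\mu\delta V
=u^\mu\left[\frac{\delta P^2}{wc_s^2}+w\,\delta u_\nu\delta u^\nu
+\rho T_s\,\delta s^2\right]+2\,\delta P\,\delta u^\mu .
\label{eq:A}
\eeq
Since $|n_\mu\delta u^\mu|\le W|v|(\delta u_\nu\delta u^\nu)^{1/2}$ and
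$c_s|v|<1$, the matrix $A^0$ is positive definite.

\subsection{The Shear Tensor}

Let $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, let $\theta=\nabla_\mu u^\mu$, and let
$\sigma_{\mu\nu}$ be the shear tensor. The covariant NS currents are
\beq
N^\mu=\rho u^\mu,\qquad T^{\mu\nu}=T_{\rm id}^{\mu\nu}-2\eta\sigma^{\mu\nu}.
\label{eq:NS}
\eeq
We write $\eta=\eps\eta_1$, where $\eta_1>0$ is a smooth function of the
thermodynamic state and $0\le\eps\le1$ sets the overall strength.

A tensor orthogonal to $u^\mu$ is determined by its lower spatial components, and
contractions are performed with the inverse of $h_{ij}$, which is
$\chi^{ij}=\gamma^{ij}-v^iv^j$. The shear contains time derivatives, which we
remove with the perfect fluid equations. These give
$u^\mu\nabla_\mu u_\nu=-\partial_\nu P/w+c_s^2\theta u_\nu$. Define
\beq
E_{ij}=D_{(i}u_{j)}-WK_{ij}-\frac{u_{(i}\partial_{j)}P}{w}
=T\left[\nabla_{(i}b_{j)}-\frac{u_{(j}\partial_{i)}\phi}{h}\right].
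\label{eq:E}
\eeq
On a perfect fluid flow,
$E_{ij}=\sigma_{ij}+\theta\,(h_{ij}/3-c_s^2u_iu_j)$. Because
$\chi^{ij}u_iu_j=v^2$, this relation is inverted by
\beq
\hat\theta=\frac{\chi^{ij}E_{ij}}{1-c_s^2v^2},\qquad
\hs_{ij}=E_{ij}-\hat\theta\left(\frac13h_{ij}-c_s^2u_iu_j\right).
\label{eq:sighat}
\eeq
We take Eq.~\eqref{eq:sighat} as the definition of $\hs_{ij}$ for any flow. It
contains no time derivative of the fluid, it is traceless with respect to
$\chi^{ij}$, and it equals $\sigma_{ij}$ wherever the perfect fluid equations
hold.

We will need an ellipticity property: if $E_{ij}=k_{(i}\omega_{j)}$ with $k\ne0$
and $\hs_{ij}=0$, then $\omega=0$. To see this, choose a nonzero vector $z^i$ with
$z^ik_i=z^iu_i=0$. Contracting Eq.~\eqref{eq:sighat} with $z^iz^j$ gives
$\hat\theta=0$. Then $k_{(i}\omega_{j)}=0$, and so $\omega=0$.

\subsection{Evolution Equations}

The model is $\nabla_\mu N^\mu=0$ and $\nabla_\mu T^{\mu\nu}=0$, with
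\beq
N^\mu=\rho u^\mu+j^\mu,\qquad T^{\mu\nu}=T_{\rm id}^{\mu\nu}+\tau^{\mu\nu},
\qquad n_\mu j^\mu=0,\qquad n_\mu\tau^{\mu\nu}=0 .
\label{eq:model}
\eeq
Writing $\Sigma^{ij}=\chi^{ik}\chi^{jl}\hs_{kl}$, we set
\begin{align}
\tau^{ij}&=-2\eta\left[\Sigma^{ij}
+\frac{c_s^2\,\Sigma^{kl}u_ku_l}{1-c_s^2v^2}\,\chi^{ij}\right],
\label{eq:tau}\\
j^i&=m^i+q^i,\qquad m^i=-\frac{\tau^{ij}u_j}{h},
\label{eq:m}\\
q^i&=-t_0\frac{T}{\rho h^3}\,\tau_{kl}\tau^{kl}D^i\phi
=t_0\,\rho\,\frac{\tau_{kl}\tau^{kl}}{w^2}
\left(\frac{D^iT}{T}-\frac{D^iP}{w}\right).
\label{eq:q}
\end{align}
Here $t_0>0$ is a constant with units of time. For $t_0=0$ these are the density
frame equations~\cite{ArmasJain,BST} for our case. As a check, flow and gradient
along $x$ give $\tau^{xx}=-\frac43\eta E_{xx}/[W^4(1-c_s^2v^2)^2]$, which is the
coefficient in Eq.~(9) of~\cite{PST}. The flux $q^i$ is new.

Equation~\eqref{eq:tau} is chosen so that, for any symmetric $E'_{ij}$ with
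associated $\hs'_{ij}$,
\beq
\tau^{ij}E'_{ij}=-2\eta\,\Sigma^{ij}\hs'_{ij}\equiv-2\eta\,\hs\!\cdot\!\hs' ,
\label{eq:dual}
\eeq
as one verifies from Eq.~\eqref{eq:sighat} and $\Sigma^{ij}h_{ij}=0$.

The conservative variables are those of a perfect fluid:
$\rho_*=\sqrt\gamma\rho W$, $\tau_*=\sqrt\gamma(wW^2-P)-\rho_*$, and
$S_i=\sqrt\gamma wWu_i$. With $v_T^i=\alpha v^i-\beta^i$, they obey
\begin{align}
\partial_t\rho_*+\partial_i\left[\rho_*v_T^i+\alpha\sqrt\gamma\,j^i\right]&=0,\\
\partial_t\tau_*+\partial_i\left[\tau_*v_T^i+\alpha\sqrt\gamma\,(Pv^i-j^i)\right]
&=S_\tau^{\rm ideal}+\alpha\sqrt\gamma\,\tau^{ij}K_{ij},
\label{eq:energy}\\
\partial_tS_j+\partial_i\left[S_jv_T^i
+\alpha\sqrt\gamma\,(P\delta^i_j+\tau^i{}_j)\right]
&=S_{S_j}^{\rm ideal}+\tfrac12\alpha\sqrt\gamma\,\tau^{ik}\partial_j\gamma_{ik},
\end{align}
where $S^{\rm ideal}$ denotes the perfect fluid sources. In the Newtonian limit,
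$-m^i$ in Eq.~\eqref{eq:energy} becomes the energy flux $\tau^{ij}v_j$ introduced
by Duez {\it et al}. Here it is accompanied by an opposite flux of rest mass. A
rest mass flux is also among the correlations produced by
filtering~\cite{Radice20}.

\subsection{Heating}

For any fluid configuration,
$-h\nabla_\mu(\rho u^\mu)-u_\nu\nabla_\mu T_{\rm id}^{\mu\nu}
=\rho Tu^\mu\partial_\mu s$. Using $\tau^{\mu\nu}u_\nu=-hm^\mu$ and the first law,
we also have
$-u_\nu\nabla_\mu\tau^{\mu\nu}=h\nabla_\mu m^\mu+Tm^\mu\partial_\mu s
+\tau^{ij}E_{ij}$. These combine with Eq.~\eqref{eq:dual} into the identity
\beq
-h\nabla_\mu N^\mu-u_\nu\nabla_\mu T^{\mu\nu}
=T(\rho u^\mu+m^\mu)\partial_\mu s-2\eta\,\hs\!\cdot\!\hs-h\nabla_\mu q^\mu ,
\label{eq:identity}
\eeq
which does not assume the equations of motion. On a solution the left side
vanishes, and $\phi=h/T-s$ gives
\beq
\nabla_\mu\left[s(\rho u^\mu+m^\mu)-\phi q^\mu\right]
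=\frac{2\eta}{T}\,\hs\!\cdot\!\hs
+\frac{t_0T}{\rho h^3}\,\tau_{kl}\tau^{kl}\,D_i\phi D^i\phi\ \ge 0 .
\label{eq:secondlaw}
\eeq
This holds for any metric, slicing, and size of the gradients.

Suppose $\eta>0$ and the right side of Eq.~\eqref{eq:secondlaw} vanishes on an
open set. Then $\hs=0$, so $\tau^{ij}=j^i=0$, the perfect fluid equations hold,
and $\sigma=\hs=0$. Conversely, a shear-free perfect fluid flow has $\hs=0$ and
solves the model. {\it The solutions that produce no entropy are exactly the
shear-free perfect fluid flows, in every slicing.} They include all uniformly
rotating equilibria, whatever their entropy profile.

\subsection{Hyperbolicity}
\label{sec:jordan}

We now explain why $q^i$ is there. The standard theory of viscous conservation
laws uses variables in which the viscous terms have a fixed null
space~\cite{KS}. The stress~\eqref{eq:tau} depends on fluid gradients through the
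three forms $du_k-u_k\,dP/w$. Modulo these forms, their exterior derivatives are
$u_kw_s\,ds\wedge dP/w^2$. By the Frobenius theorem, no such variables exist if
$w_s\ne0$ and the fluid moves. For a fluid without charge, $w=w(P)$ and the
obstruction is absent. For a $\Gamma$-law gas, $w_s=\rho_s\ne0$.

The obstruction shows up in the characteristics. Set $t_0=0$ and consider flows in
Minkowski spacetime that depend only on $t$ and $x$. By ellipticity, the closure
can be solved for $\partial_xu_k-u_k\partial_xP/w$ in terms of $\tau^{xk}$ and the
fluid state. With the five conservation laws, this gives a first-order system for
the state and $\tau^{xk}$.

A characteristic mode with finite speed $z$ must have $\delta u_k=u_k\delta P/w$,
and hence $\delta W=Wv^2\delta P/w$. The momentum equations determine
$\delta\tau^{xk}$. The two remaining conditions come from
Eq.~\eqref{eq:identity} and from $\partial_t(wW^2-P)+\partial_x(wWu_x)=0$. Using
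$\delta w=w_s\delta s+(1+c_s^{-2})\delta P$, they are
\beq
\begin{pmatrix}
z_1-z&0\\
(v^x-z)\,w_s&(c_s^{-2}+3v^2)(z_2-z)
\end{pmatrix}
\begin{pmatrix}\delta s\\ \delta P\end{pmatrix}=0,
\eeq
where
\beq
z_1=v^x+\frac{m^x}{\rho W},\qquad
z_2=v^x+\frac{2c_s^2\,v^x}{W^2(1+3c_s^2v^2)} .
\eeq
Take a flow mostly along $y$ with a small stress $\tau^{xy}\ne0$, so that
$m^x\ne0$. There is then a small $v^x$ for which $z_1=z_2$. At that double root
the lower left entry is $-w_sm^x/(\rho W)\ne0$, and there is only one eigenvector.

{\it Without $q^i$, the undamped part of the system fails to be strongly
hyperbolic at states with arbitrarily small stress.} These states, with a fast
sheared flow and a slow drift across it, resemble those of an accretion disk. We
do not claim to have proved nonlinear ill-posedness for $t_0=0$. The defect is
proportional to the stress, and we will see that a diffusivity proportional to
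its square controls it.

\section{The Turbulent Mean Stress Models}
\label{sec:TMS}

\subsection{Stability}

The TMS models have no rest mass flux and use the closure
\beq
\tau^{\rm TMS}_{ij}=-2\nu wW^2\left[D_{(i}v_{j)}-\tfrac13\gamma_{ij}D_kv^k\right].
\label{eq:TMS}
\eeq
In flat spacetime their energy flux contains $k_1\tau_{ij}^{\rm TMS}v^j$, with
$k_1=0$ in the original model and $k_1=1$ in the corrected one~\cite{Duez}. The
linear analysis of~\cite{Duez} covers transverse modes, which are stable. We
consider sound waves.

Take $k_1=0$ and a uniform flow with speed $v\ge0$ along $x$. Perturb the pressure
and the rapidity $\psi$ proportionally to $e^{ik(x-zt)}$, with $k>0$. The stress
exerts the 4-force $(0,f)$, where $f=-\frac43\nu k^2w\,\delta\psi$. In the fluid
frame this is a force $Wf$ and a heating rate $-Wvf$. With the Gr\"uneisen
parameter $\cG=(\partial P/\partial e)_\rho$, which we take to be positive, the
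perturbation equations are
\begin{align}
w(\partial_t+v\partial_x)\delta\psi+(v\partial_t+\partial_x)\delta P&=f,\\
(\partial_t+v\partial_x)\delta P+wc_s^2(v\partial_t+\partial_x)\delta\psi&=-\cG vf .
\end{align}
Their determinant vanishes when
\beq
(z-v)^2-c_s^2(1-vz)^2+\tfrac43i\nu k\left[(z-v)-\cG v(1-vz)\right]=0 .
\eeq
For small $k$ the roots approach $(v\pm c_s)/(1\pm vc_s)$, and their growth rates
are
\beq
k\,{\rm Im}\,z_\pm=-\frac23\nu k^2\,\frac{1\mp\cG v/c_s}{1\pm c_sv}+O(k^3).
\eeq
A real root would make the real and imaginary parts of the dispersion relation
vanish separately, which requires $\cG v=c_s$. Otherwise the roots, being
continuous in $k$, stay in the half planes where they start.

{\it In the original TMS model, the downstream sound wave grows at every
wavenumber if $\cG v>c_s$, and both sound waves along the flow decay if
$\cG v<c_s$.} For a $\Gamma$-law gas, $\cG=\Gamma-1$. The critical Mach number is
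therefore 1 for $\Gamma=2$ and 3 for $\Gamma=4/3$. It is exceeded in the outer
layers of a rotating $\Gamma=2$ polytrope. This may be the origin of the
instability seen in~\cite{Duez}, although a local calculation cannot establish
that.

\subsection{Constraints and Equilibria}

For $k_1=1$ in flat spacetime, contracting the equations of motion with $b_\nu$
gives $\partial_\mu(\rho su^\mu)=-(W/T)\tau_{ij}^{\rm TMS}\partial^iv^j\ge0$. The
correction of Duez {\it et al} thus restores the second law there. However, the
energy flux no longer equals the momentum density, so the two are not components
of a symmetric tensor. At leading order in Newton's constant, the Bianchi identity
then allows the Einstein constraints to be preserved only if
$\partial^i(\tau^{\rm TMS}_{ij}v^j)=0$.

Both versions also have the wrong stress-free states. Consider a circular flow
with angular velocity $\Omega$ in a stationary, axisymmetric spacetime with purely
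azimuthal shift. If $\varphi^i$ is the axial Killing vector, then
\beq
D_{(i}v_{j)}=\varphi_{(i}\partial_{j)}\frac{\Omega+\beta^\varphi}{\alpha}.
\eeq
The stress~\eqref{eq:TMS} vanishes when $(\Omega+\beta^\varphi)/\alpha$ is
constant, rather than when $\Omega$ is. This is consistent with the residual
differential rotation found in~\cite{Duez}. A uniformly rotating star in general
feels a TMS torque of first order in $\nu$, where the NS torque is zero.

\section{The Initial Value Problem}
\label{sec:ivp}

\subsection{First-Order Form}

We now couple Eq.~\eqref{eq:model} to Einstein's equations, with slices
$\mathbb{T}^3$. We use a generalized harmonic gauge
\beq
g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}=-\mathcal{H}^\mu(x,g),
\label{eq:gauge}
\eeq
where $\mathcal{H}^\mu$ is any smooth function of the spacetime point and the
metric. The reduced Einstein equations are then a first-order symmetric hyperbolic
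system for variables $U$ consisting of the metric and its first derivatives, and
the constraints of this first-order reduction propagate~\cite{GH}.

Let $Z=(V,U)$, $\Pi^{ij}=\sqrt{-g}\,\tau^{ij}$, and $y_j=u_j/h$. The full system
is
\beq
A^0\partial_tZ+A^i\partial_iZ+\partial_iF^i=f_0(x,Z)+f_1(Z)\Pi .
\label{eq:system}
\eeq
From here through Section~\ref{sec:exist}, the symmetric matrices $A^\mu(Z)$
include the factor $\sqrt{-g}$ and the metric block, and $A^0>0$. The flux $F^i$
has the entry $\Pi^{ij}$ in the $b_j$ row, the entry $J^i$ in the $\phi$ row, and
no others. Equations~\eqref{eq:E}--\eqref{eq:q} become
\begin{align}
\Pi&=-\eps\cM(Z)\tilde E,&
\tilde E_{ij}&=\partial_{(i}b_{j)}-y_{(j}\partial_{i)}\phi-\Gamma^\mu_{ij}b_\mu,
\label{eq:Pi}\\
J^i&=-\Pi^{ij}y_j-t_0|X|^2\Psi^i,&
\Psi^i&=\gamma^{ij}\partial_j\phi .
\label{eq:J}
\end{align}
The Christoffel symbols are algebraic in $U$. The vector $X$ is $\Pi$ multiplied
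by a smooth invertible matrix depending on $Z$, chosen so that
$|X|^2=\sqrt{-g}\,T\tau_{kl}\tau^{kl}/(\rho h^3)$. By Eq.~\eqref{eq:dual}, $\cM$
is symmetric and $\tilde E\cdot\cM\tilde E$ is a positive multiple of
$\hs\cdot\hs$.

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_r$ for the $H^r$ norm on a
slice, and we fix an integer $r\ge8$. We use three standard
facts~\cite{Taylor,GM}.
\begin{enumerate}
\item $H^l$ embeds in $C^{l-2}$. For $l\ge2$ it is closed under products and under
smooth functions.
\item For a spatial multi-index $a$ with $|a|\le r$, one has
$\|\partial^a(fg)-f\partial^ag\|\le C\|f\|_r\|g\|_{r-1}$.
\item (G\aa rding's inequality.) If $\cM$ is Lipschitz and uniformly positive on
tensors of the form $k_{(i}\omega_{j)}$, then
$\int\partial\omega\cdot\cM\,\partial\omega\ge c\|\partial\omega\|^2-C\|\omega\|^2$.
\end{enumerate}
The positivity required in the third is the ellipticity shown after
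Eq.~\eqref{eq:sighat}.

\subsection{The Energy Estimate}

Suppose $Z$ is smooth, takes values in a compact set $\cK$ of admissible states,
and has $\|Z\|_r\le M$. Let $t_0\le1$ and $t\le1$ in coordinate units. Below, $c$
and $C$ are positive constants that depend on $\cK$, $M$, and $r$, but not on
$\eps$ or $t_0$. For $|a|\le r$ define
\beq
\phi_a=\partial^a\phi,\qquad \omega_{aj}=\partial^ab_j-y_j\phi_a,\qquad
\cD_1^2=\sum_a\|\partial\omega_a\|^2,\qquad
\cD_2^2=\sum_a\big\|\,|X|\,\partial\phi_a\big\|^2 .
\eeq
The viscosity will control $\cD_1$, and the new flux will control $\cD_2$.

The commutator bound gives
$\partial^a\tilde E_{ij}=\partial_{(i}\omega_{aj)}$ plus terms bounded in $L^2$,
and $\|\tilde E\|_{r-1}\le C$. Therefore
\beq
\partial^a\Pi=-\eps\left(\cM\,\partial\omega_a+R_0\right),\quad \|R_0\|\le C,
\qquad \|X\|_{r-1}\le C\eps,\qquad
\|\Pi\|_r+\|X\|_r\le C\eps(1+\cD_1).
\label{eq:dPi}
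\eeq
Next we apply the Leibniz rule to the two parts of $J^i$:
\begin{align}
\partial^a(\Pi^{ij}y_j)&=y_j\,\partial^a\Pi^{ij}+\Pi^{ij}\partial^ay_j+R_1^i,
\label{eq:L1}\\
\partial^a(|X|^2\Psi^i)&=|X|^2\gamma^{ij}\partial_j\phi_a+X\!\cdot\!R_2^i+R_3^i .
\label{eq:L2}
\end{align}
For $a=0$ only the first terms are present. In $R_1$ both factors are
differentiated. In $R_3$ both factors of $X$ are differentiated. The term
$X\cdot R_2$ collects all other terms, each of which has an undifferentiated $X$.

In $R_1$ and $R_3$, no factor carries more than $r-1$ derivatives, and $\Psi$
carries at most $r-2$. We can thus afford one more derivative. After taking it,
each product has at most $r+1$ derivatives in total, so at most one factor has
more than $r-3$. We put the most differentiated factor in $L^2$ and the others in
$L^\infty$. Treating $R_2$ in the same way, without the extra derivative, we
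obtain
\beq
\|R_1\|_1+\|R_2\|+\|R_3\|_1\le C\eps(1+\cD_1),\qquad
\|F\|_r\le C(1+\eps\cD_1+\cD_2).
\label{eq:R}
\eeq

The fluxes enter the $H^r$ energy through
$I_a=\int\partial_i\partial^aZ\cdot\partial^aF^i\,d^3x$. Substituting
Eqs.~\eqref{eq:L1} and~\eqref{eq:L2}, and integrating the $R_1$ and $R_3$ terms by
parts,
\begin{align}
I_a={}&\int\partial^a\Pi^{ij}\left(\partial_i\omega_{aj}+\phi_a\partial_iy_j\right)
+\int\phi_a\,\partial_i\left(R_1^i+t_0R_3^i\right)
-\int\Pi^{ij}\,\partial^ay_j\,\partial_i\phi_a\nonumber\\
&-t_0\int|X|^2\gamma^{ij}\partial_i\phi_a\partial_j\phi_a
-t_0\int X\!\cdot\!R_2^i\,\partial_i\phi_a .
\label{eq:Ia}
\end{align}
By Eq.~\eqref{eq:dPi}, G\aa rding's inequality, and Eq.~\eqref{eq:R}, the first
two integrals are at most $-c\eps\|\partial\omega_a\|^2+C\eps(1+\cD_1)$.

The third integral is the one associated with the defect of
Section~\ref{sec:jordan}. It contains $r+1$ derivatives of $\phi$, which the
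viscosity does not control. But it also contains an undifferentiated $\Pi$, so it
is at most $C\cD_2$. The last integral is at most $Ct_0\eps(1+\cD_1)\cD_2$.
Estimates that exploit a diffusivity which is a square are familiar from
degenerate parabolic equations~\cite{Oleinik}. Summing over $a$,
\beq
\sum_aI_a\le-c\eps\cD_1^2-ct_0\cD_2^2+C(1+\eps\cD_1+\cD_2)
+Ct_0\eps\,\cD_1\cD_2 .
\label{eq:sumI}
\eeq
The last term is at most $\frac c4t_0\cD_2^2+(C^2/c)\,t_0\eps^2\cD_1^2$. It is
absorbed by the first two terms if $t_0\le t_*\equiv\min(1,c^2/4C^2)$. The terms
linear in $\cD_1$ and $\cD_2$ are absorbed at the cost of a constant, because
$C\cD_2\le\frac c4t_0\cD_2^2+C^2/(ct_0)$. The same applies to any further terms of
that type. For any constant $C'$, then,
\beq
\sum_aI_a+C'\left(1+\|F\|_r+\|\Pi\|_r\right)\le C''/t_0,
\qquad 0<t_0\le t_*,
\label{eq:key}
\eeq
with $C''$ independent of $\eps$.

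\subsection{Existence and Uniqueness}
\label{sec:exist}

Take smooth admissible data $Z_0$, independent of $\eps$. Let $\cK$ be a compact
neighborhood of their range. On $\cK$, the energy
$\mathcal{E}=\sum_a\int\partial^aZ\cdot A^0\partial^aZ$ is equivalent to
$\|Z\|_r^2$. Choose $M$ so that $\mathcal{E}\le\mathcal{E}(0)+1$ implies
$\|Z\|_r<M$.

We add $-\kappa A^0\triangle^2Z$ to the right side of Eq.~\eqref{eq:system}, where
$\triangle$ is the coordinate Laplacian and $0<\kappa\le1$. After division by
$A^0$ the equation is semilinear, with a nonlinearity that is locally Lipschitz
from $H^r$ to $H^{r-2}$. The operator $e^{-\kappa t\triangle^2}$ maps $H^{r-2}$ to
$H^r$ with norm at most $C[1+(\kappa t)^{-1/2}]$, which is integrable in $t$. The
contraction principle gives a smooth solution that continues as long as it stays
in $\cK$ with $\|Z\|_r\le M$. During that time $\|\partial_tZ\|_{r-4}\le C$.

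Apply $\partial^a$ to the divided equation, multiply by $A^0\partial^aZ$, and
integrate. The terms with $A^i$, $\partial_tA^0$, and $f_0$ are bounded by $C$, as
for any symmetric hyperbolic system. The flux gives $I_a$ and a commutator with
$(A^0)^{-1}$ that is bounded by $C\|F\|_r$. The term with $f_1$ is bounded by
$C\|\Pi\|_r$. The added term gives at most
$-c\kappa\|\triangle\partial^aZ\|^2
+C\kappa\|\partial^aZ\|_1\|\triangle\partial^aZ\|$, which is at most $C$ by
interpolation. Equation~\eqref{eq:key} now yields
\beq
d\mathcal{E}/dt\le C/t_0 .
\eeq
Together with the bound on $\partial_tZ$, this keeps the solution in $\cK$ with
$\|Z\|_r\le M$ up to a time $t_1>0$ that is independent of $\kappa$ and $\eps$. By
the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,t_1];H^{r-1})$ as
$\kappa\to0$. The limit is a classical solution of Eq.~\eqref{eq:system} with the
same bounds.

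For uniqueness, take two solutions $Z$ and $Z'$ with these bounds, and write
$[\,\cdot\,]$ for differences. Let $\omega_j=[b_j]-y_j[\phi]$, and put
$d_0=\|[Z]\|$, $d_1=\|\partial\omega\|$, and $d_2=\|\,|X'|\,\partial[\phi]\,\|$.
Then $[\Pi]=-\eps(\cM\,\partial\omega+R)$ with $|R|\le C|[Z]|$, so
$\|[\Pi]\|+\|[X]\|\le C\eps(d_0+d_1)$. Also,
\beq
[J^i]=-y_j[\Pi^{ij}]-\Pi'^{ij}[y_j]-t_0|X'|^2[\Psi^i]
-t_0\left(2X'+[X]\right)\!\cdot\![X]\,\Psi^i .
\eeq
We pair the flux differences with $\partial_i[Z]$ as in Eq.~\eqref{eq:Ia}. In the
term with $|[X]|^2$, we use the fact that $\partial[\phi]$ is bounded pointwise.
The result is
\beq
\frac{d}{dt}\int[Z]\cdot A^0[Z]\le-c\eps d_1^2-ct_0d_2^2
+Cd_0(d_0+\eps d_1+d_2)+Ct_0\left(\eps d_1d_2+\eps^2d_1^2\right).
\eeq
After reducing $t_*$ if necessary, the right side is at most $Cd_0^2/t_0$.
Gronwall's inequality gives uniqueness and Lipschitz dependence on the data in
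$L^2$. By interpolation, the dependence is continuous in $H^{r-1}$.

Finally, $T^{\mu\nu}$ is symmetric and exactly conserved. The Bianchi identity
therefore gives the usual homogeneous wave equation for the violation of
Eq.~\eqref{eq:gauge}. The violation and its time derivative vanish initially if
the data satisfy the gauge condition and the Hamiltonian and momentum constraints.
Since $n_\mu\tau^{\mu\nu}=0$, these are the constraints of a perfect fluid. We
have proved the following.

\medskip
{\it Well-posedness. Take smooth admissible Einstein-Euler initial data on
$\mathbb{T}^3$, a gauge of the form~\eqref{eq:gauge}, and $r\ge8$. There is a
$t_*>0$ such that, for each $0<t_0\le t_*$, there is a $t_1>0$ with this property.
For every $0\le\eps\le1$, Einstein's equations coupled to
Eqs.~\eqref{eq:model}--\eqref{eq:q} have a solution on $[0,t_1]$ that is bounded
in $H^r$ independently of $\eps$. It is unique among solutions with the same
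bounds, and it depends continuously on the data.}
\medskip

The data and the viscosity need not be small. The same proof, with $U$
prescribed, covers evolution on a given smooth spacetime.

\subsection{Dependence on the Slicing}

The covariant equations~\eqref{eq:NS} are themselves unstable~\cite{HL85}, so one
cannot simply compare with their exact solutions. What different viscous theories
share is that they obey Eq.~\eqref{eq:NS} up to higher-order
terms~\cite{Geroch}. We make this a definition. Fix an integer $p\ge6$, a gauge,
and a slab $[0,t_1]\times\mathbb{T}^3$. An {\it NS family} is a family
$(g_{\mu\nu},N^\mu,T^{\mu\nu})$, defined for small $\eps$, with three properties.
\begin{enumerate}
\item Einstein's equations and the conservation laws hold exactly.
\item Equation~\eqref{eq:NS} holds for some fluid state $V_E$, with remainders
that are $O(\eps^2)$ in the spacetime $C^p$ norm.
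\item $Z_E=(V_E,U)$ stays in a compact admissible set and is bounded in $C^p$,
uniformly in $\eps$.
\end{enumerate}
The second property makes no reference to a preferred slicing.

We first show that our solutions form an NS family if $r\ge2p+8$. Each time
derivative costs two spatial derivatives, so they are bounded in $C^{p+2}$
uniformly in $\eps$. Let $\pi^{\mu\nu}=-2\eta\hs^{\mu\nu}$, with $\hs$ extended
orthogonally to $u^\mu$. At each point, work in an orthonormal frame adapted to
$n^\mu$, with $A^\mu$ as in Eq.~\eqref{eq:A}. Define $\delta V$ and
$\mathcal{F}^\mu$ by
\beq
A^0\delta V=-(0,\pi^{0\nu}),\qquad
\mathcal{F}^\mu=A^\mu\delta V+(0,\pi^{\mu\nu}),
\label{eq:shift}
\eeq
so that $\mathcal{F}^0=0$.

We find $\mathcal{F}^i$ by a duality argument, which uses the transposed structure
noted in~\cite{BST}. Choose arbitrary test values $Y_i$ for the spatial gradient
of $V$, and complete them by $Y_0=-(A^0)^{-1}A^iY_i$. Then $A^\mu Y_\mu=0$, which
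says that the test gradient obeys the perfect fluid equations, so its shear is
$\hs[Y]$. The matrices $A^\mu$ are symmetric, and $\pi^{\mu\nu}$ is traceless and
orthogonal to $u^\mu$. Therefore
\beq
\mathcal{F}^i\!\cdot Y_i=\mathcal{F}^\mu\!\cdot Y_\mu
=-\frac{2\eta}{T}\,\hs\!\cdot\!\hs[Y]
=\frac{\tau^{ij}E_{ij}[Y]}{T}
=(m^i,0,\tau^{ij})\cdot Y_i ,
\eeq
where the last two steps use Eqs.~\eqref{eq:dual} and~\eqref{eq:E}. Since $Y_i$ is
arbitrary, $\mathcal{F}^\mu=(m^\mu,\tau^{\mu\nu})$. Note that
Eq.~\eqref{eq:shift} is the only shift of the state that removes the normal
components. Any closure of the form~\eqref{eq:model} that matches NS must
therefore have these fluxes at first order, including the rest mass flux.

Now set $V_E=V+\delta V$, where $\delta V=O(\eps)$ in $C^{p+1}$. Taylor expansion
and $q^\mu=O(\eps^2)$ give
\beq
N^\mu=(\rho u^\mu)(V_E)+O(\eps^2),\qquad
T^{\mu\nu}=T_{\rm id}^{\mu\nu}(V_E)+\pi^{\mu\nu}+O(\eps^2).
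\eeq
The state $V$ obeys the perfect fluid equations up to $O(\eps)$ in $C^p$. Hence
$\hs=\sigma[V]+O(\eps)=\sigma[V_E]+O(\eps)$, and Eq.~\eqref{eq:NS} holds with the
required remainders.

Next we compare two NS families whose initial values of $U$, $N^0$, and $T^{0\nu}$
agree to $O(\eps^2)$ in $C^p$. For each of them, $Z_E$ solves the symmetric
hyperbolic Einstein-Euler system with a source
\beq
\eps\,\mathcal{R}(Z_E,\partial Z_E,\partial^2Z_E)+O(\eps^2),
\eeq
where $\mathcal{R}$ is the same smooth function for both and $\partial$ includes
time derivatives. We use the standard energy estimate for the difference of two
solutions twice.

In the first pass, we treat the whole source as $O(\eps)$. Primitive recovery
shows that the initial values of $Z_E$ agree to $O(\eps)$. The difference is then
$O(\eps)$ in $H^{p-2}$ on every slice. By the equations, its first and second time
derivatives are $O(\eps)$ in $H^{p-3}$ and $H^{p-4}$.

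It follows that the two values of $\eps\mathcal{R}$ differ by $O(\eps^2)$ in
$H^{p-4}$. The two viscous stresses also differ by $O(\eps^2)$, so primitive
recovery now shows that the initial values of $Z_E$ agree to $O(\eps^2)$. The
second pass gives a difference of $O(\eps^2)$ in $H^{p-4}$, and therefore
pointwise.

Finally, let $t'$ be a second smooth time function on the same manifold, with the
same initial slice. A fixed change of coordinates preserves the form of
Eq.~\eqref{eq:gauge}. The model built on the slices of $t'$ thus has solutions in
the same gauge, with the same data and with uniform bounds. Transformed back, they
form an NS family on a common slab. This gives our second result.

\medskip
{\it Accuracy and covariance. For $r\ge2p+8$, the solutions constructed above form
an NS family. Their $g_{\mu\nu}$, $\partial g_{\mu\nu}$, $N^\mu$, and $T^{\mu\nu}$
agree to $O(\eps^2)$ with those of any other NS family with the same gauge and
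initial data, uniformly on a slab independent of $\eps$. In particular, changing
the slicing used in the closure, or the value of $t_0\in(0,t_*]$, changes these
fields by $O(\eps^2)$.}
\medskip

The first pass also shows convergence to the Einstein-Euler solution at the rate
$O(\eps)$. The comparison applies to the relaxation system of~\cite{Duez} with
driving time $t_d=O(\eps)$ whenever its solutions are uniformly bounded in
$C^{p+2}$. Indeed, its driver equation then gives first $\tau_{ij}=O(\eps)$ and
next $\tau_{ij}=-2\eta\sigma_{ij}+O(\eps^2)$. We do not prove such bounds for that
system.

\section{Stability of a Uniformly Rotating Star}
\label{sec:star}

The instability reported in~\cite{Duez} often appeared once the star was close to
uniform rotation. We now show that our model has no linear instability of such a
state when the metric is held fixed. The method combines the energy-Casimir
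argument~\cite{Holm} with the quadratic currents used for relativistic thermal
equilibria~\cite{HL83,Gavassino}. The star need not be in thermal equilibrium.

Let $\xi^\mu$ be a Killing vector with norm $\zeta$, timelike in the fluid.
Consider a perfect fluid equilibrium, denoted by bars, with
$\bar u^\mu=\xi^\mu/\zeta$ and with $\bar P$ and $\bar s$ constant along
$\xi^\mu$. It is shear free and so solves the model. Force balance reads
$d\bar P/\bar w=-d\ln\zeta$, or $d(\zeta\bar h)=\zeta\bar T\,d\bar s$.

Assume first that the star is stably stratified: $\bar s$ is a smooth function of
$\bar P$ with
\beq
w_s\frac{d\bar s}{d\bar P}=\frac{d\bar e}{d\bar P}-\frac1{c_s^2}>0 .
\label{eq:schwarzschild}
\eeq
This is the Schwarzschild criterion. There is then a function $f$ with
$f(\bar s)=\zeta\bar h$ and $f'(\bar s)=\zeta\bar T$. The flux $q^i$ is quadratic
in the perturbation and does not enter the linearized equations, so we may drop
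it. Define
\beq
\cJ^\mu=-T^{\mu\nu}\xi_\nu-f(s)N^\mu+\bar P\xi^\mu .
\eeq
For any configuration, Killing's equation and Eq.~\eqref{eq:identity} give
\beq
\nabla_\mu\cJ^\mu+\frac{2\eta f'}{T}\,\hs\!\cdot\!\hs
=\left(\frac{f'u_\nu}{T}-\xi_\nu\right)\nabla_\mu T^{\mu\nu}
+\left(\frac{f'h}{T}-f\right)\nabla_\mu N^\mu .
\label{eq:offshell}
\eeq
Insert the equilibrium plus $\lambda$ times a solution of the linearized
equations. On the right side, both parentheses are $O(\lambda)$ and both
divergences are $O(\lambda^2)$. The left side thus vanishes through order
$\lambda^2$.

We now expand $\cJ^\mu$. Its viscous part is $\tau^{\mu\nu}(fu_\nu/h-\xi_\nu)$, a
product of two factors that vanish in equilibrium. Its ideal part can be written
exactly as
\beq
\zeta u^\mu\left[w(-u_\nu\bar u^\nu-1)+\rho\left(h-\frac f\zeta\right)
-(P-\bar P)\right]+\zeta(P-\bar P)(u^\mu-\bar u^\mu).
\eeq
Expanding $h(P,s)$, $\rho(P,s)$, and $f(s)$, the zeroth and first orders vanish.
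The $\delta P\,\delta s$ terms cancel by the Maxwell relation. The coefficient of
$\lambda^2$, with bars now omitted, is
\beq
\mathcal{I}^\mu=\frac\zeta2\left\{u^\mu\left[\frac{\delta P^2}{wc_s^2}
+w\,\delta u_\nu\delta u^\nu+\rho B\,\delta s^2\right]
+2\,\delta P\,\delta u^\mu\right\},\qquad B=T_s-\frac{f''}{\zeta}.
\eeq
Differentiating $f'=\zeta T$ along the equilibrium profile gives
\beq
B=\left(\frac{\rho_s}{\rho^2}+\frac Tw\right)\frac{dP}{ds}
=\frac{w_s}{\rho w}\frac{dP}{ds},
\eeq
which is positive by Eq.~\eqref{eq:schwarzschild}. As with Eq.~\eqref{eq:A}, the
density $-n_\mu\mathcal{I}^\mu$ is then positive definite. The $\lambda^2$ part of
Eq.~\eqref{eq:offshell} is
\beq
\nabla_\mu\left[\mathcal{I}^\mu+\delta\tau^{\mu\nu}\,
\delta\!\left(\frac{fu_\nu}{h}\right)\right]
=-2\eta\zeta\,\delta\hs\!\cdot\!\delta\hs\le0 .
\label{eq:lyapunov}
\eeq
The second term in the bracket is tangent to the slices, so it contributes only a
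boundary flux.

Two other cases follow in the same way. For an isentropic star, the condition
$\delta s=0$ is preserved by the linearized equations. With $s$ held constant,
Eq.~\eqref{eq:offshell} holds with $f$ equal to the constant $\zeta\bar h$ and
with $f'$ replaced by $\zeta\bar T$. For uniform flow in Minkowski spacetime, we
take $\zeta=1$ and $f=\bar h+\bar T(s-\bar s)$. Then $B=T_s>0$, and $\delta s$ is
unrestricted.

{\it On a fixed spacetime, in any slicing, the positive definite energy
$-\int n_\mu\mathcal{I}^\mu\sqrt\gamma\,d^3x$ cannot increase for linear
perturbations that carry no flux through the boundary.} This covers every
azimuthal number and rotation rate of a stably stratified star, and the isentropic
perturbations of an isentropic star. It also covers all modes of a uniform flow,
at any speed and in any direction, so the instability of Section~\ref{sec:TMS} is
absent. With a dynamical metric, rapidly rotating stars have physical secular
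instabilities, which no correct model should remove.

\section{Conclusion}
\label{sec:conclusion}

A transport model with only the perfect fluid variables must single out a slicing.
We have shown that the resulting error can be made second order in the viscosity
while the Einstein constraints, the second law, and uniform rotation are all
preserved exactly. The model has a well-posed initial value problem with a
dynamical metric and a controlled inviscid limit. An existing TMS code would need
to replace its closure by Eq.~\eqref{eq:tau} and to use the flux $j^i$ in the rest
mass and energy equations. No field is added, and primitive recovery is unchanged.

The results have limits. The equations are parabolic and therefore not causal. The
existence and accuracy statements are local in time and assume periodic slices,
smooth flow, and positive density, temperature, and viscosity coefficient
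$\eta_1$. They do not cover shocks, stellar surfaces, or excision boundaries, and
their constants deteriorate as $t_0\to0$. The stability result is linear and
assumes a fixed metric.

It remains to test the model on the disk of Duez {\it et al}, whose ejecta mass
was so sensitive to the prescription. That evolution lasts for many viscous times
and lies outside the range of our estimates. However, the TMS and NS equations
compared there differ at first order in the viscosity, and our model removes that
difference. A new comparison would show whether it was responsible for the
discrepancy.

\end{document}
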